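\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\mf}{\mathfrak}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\Vol}{\mathrm{Vol}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\PF}{PF}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries\sffamily Hyperpfaffian Partition Functions by\\
Integration over Alternate Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Sinclair's hyperpfaffian
formulas for the partition functions of $\beta$-ensembles with
$\beta=L^2$, or with $\beta=L^2+1$ and $L$ odd. The Pfaffian identities
and shuffle algebra used in earlier proofs are replaced by the fact that
forms of odd degree anticommute.
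\end{abstract}

\noindent{\bf Keywords:} $\beta$-ensemble, partition function,
hyperpfaffian, exterior algebra, de Bruijn's formula
\vspace{1cm}

The $\beta$-ensemble attached to a measure $\nu$ on $\R$ weights a
configuration $\bs\lambda\in\R^N$ by a power of the Vandermonde product.
Its total mass is the \emph{partition function}
\begin{equation}\label{eq:Z}
Z_N=\frac1{N!}\int_{\R^N}|\Delta(\bs\lambda)|^\beta\,d\nu^N(\bs\lambda),
\qquad
\Delta(\bs\lambda)=\prod_{m<n}(\lambda_n-\lambda_m).
\end{equation}
Replacing $d\nu$ by $f\,d\nu$ gives the unnormalized average of
$f(\lambda_1)\cdots f(\lambda_N)$, so it is useful to allow measures that
are complex or have atoms.

For $\beta=1$ and $\beta=4$, de Bruijn's formulas \cite{dB} write $Z_N$
as a Pfaffian. Luque and Thibon \cite{LT} found a hyperpfaffian
generalization that applies to even squares $\beta$. Sinclair \cite{S}
treated every square $\beta=L^2$, and also $\beta=L^2+1$ for $L$ odd and
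$N$ even.

For even $L$, Sinclair's theorem is by now a one-line consequence of the
confluent Vandermonde identity and Fubini's theorem; we take that
argument from Sinclair and Wells \cite{SW}. The work lies in the three
cases with $L$ odd. In \cite{S} the integrand is written as a determinant
times a Pfaffian, by means of an identity from \cite{dB} when $\beta=L^2$
and one from \cite{IOTZ} when $\beta=L^2+1$. Both factors are expanded and
the terms regrouped, and odd $N$ needs a second, longer computation.
Wolff and Wells \cite{WW} obtained a more streamlined proof for
$\beta=L^2$ from identities in the shuffle algebra; see also \cite{W},
and \cite{KR} for a discrete analog.

In this note we prove the odd cases without any Pfaffian or shuffle
identity. For $\beta=L^2$ we order the variables and integrate out every
other one. This is the device of de Bruijn and Mehta for $\beta=1$
\cite{dB,M}, where it is followed by column operations on a determinant.
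When $L>1$ the integration destroys the determinant. Our observation is
that the column operations survive, because they need only
$F\wedge F=0$, and this holds for every form $F$ of odd degree. What
remains is visibly a wedge power, whatever the parity of $N$. For
$\beta=L^2+1$, Andr\'eief's argument \cite{A} writes $Z_N$ as a product
of $N$ forms of odd degree, and Sinclair's formula is this product with
its factors taken in pairs. (The same pairing of exponents underlies the
Pfaffian evaluation in \cite[Corollary 5.1]{EF}.) We assume only
elementary linear algebra and the Fubini--Tonelli theorem.

\section{Forms, Hyperpfaffians and Wronskians}

\subsection{Forms and Hyperpfaffians}

Fix positive integers $L$ and $N$. Let $V'=\C^{(N+1)L}$ have basis
$\mathbf e_1,\dots,\mathbf e_{(N+1)L}$, let $V$ be the span of the first
$NL$ basis vectors, and put
\[
\epsilon_{\Vol}=\mathbf e_1\wedge\cdots\wedge\mathbf e_{NL},
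\qquad
\epsilon'=\mathbf e_{NL+1}\wedge\cdots\wedge\mathbf e_{NL+L}.
\]
If $\alpha\in\Lambda^kV$ and $kK=NL$, the \emph{hyperpfaffian} of
$\alpha$ is the scalar determined by
\[
\frac{\alpha^{\wedge K}}{K!}=\PF(\alpha)\,\epsilon_{\Vol}.
\]
On $V'$ the definition is the same, with $kK=(N+1)L$ and volume form
$\epsilon_{\Vol}\wedge\epsilon'$. Forms of even degree commute with all
forms. Forms of odd degree anticommute with one another, and in
particular each has square zero, whether or not it is a product of
vectors.

Forms are integrated coefficient by coefficient, and we use two rules
for doing so. First, by multilinearity and Fubini's theorem, integrable
form-valued functions $f_1,\dots,f_k$ satisfy
\begin{equation}\label{eq:fubini}
\int_{\R^k}f_1(x_1)\wedge\cdots\wedge f_k(x_k)\,d\nu^k(\mathbf x)
=\int_\R f_1\,d\nu\wedge\cdots\wedge\int_\R f_k\,d\nu .
\end{equation}
Second, if $G$ is integrable, symmetric in its $k$ arguments, and zero
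whenever two of them agree, then
\begin{equation}\label{eq:order}
\frac1{k!}\int_{\R^k}G\,d\nu^k=\int_{x_1<\cdots<x_k}G\,d\nu^k,
\end{equation}
since the $k!$ strict orderings contribute equally and ties contribute
nothing. For the same reason any $<$ on the right may be changed to
$\le$, even when $\nu$ has atoms.

\subsection{Wronskians}

Call $\mathbf p=(p_1,\dots,p_{NL})$ a \emph{complete family of monic
polynomials} if $p_k$ is monic of degree $k-1$ for every $k$. We regard
$\mathbf p(x)=\sum_kp_k(x)\mathbf e_k$ as a vector in $V$, write
$D^\ell=\frac1{\ell!}\frac{d^\ell}{dx^\ell}$, and set
\begin{equation}\label{eq:omega}
\omega(x)=\mathbf p(x)\wedge D^1\mathbf p(x)\wedge\cdots\wedge
D^{L-1}\mathbf p(x)\in\Lambda^LV .
\end{equation}
The coefficients of a product of vectors are the maximal minors of the
matrix they form. So for
$1\le\mf t(1)<\cdots<\mf t(L)\le NL$, the coefficient of
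$\mathbf e_{\mf t(1)}\wedge\cdots\wedge\mathbf e_{\mf t(L)}$ in
$\omega(x)$ is the Wronskian
\[
\Wr(\mathbf p_{\mf t};x)
=\det\big[D^{\ell-1}p_{\mf t(k)}(x)\big]_{k,\ell=1}^L .
\]
Thus $\omega$ is the form that is defined by these coefficients in
\cite{S}.

\section{Statement of Results}

Let $\nu$ be any $\sigma$-finite Borel measure on $\R$ with
$0<Z_N<\infty$. We also allow signed and complex $\nu$, in which case
this condition is imposed on $|\nu|$. Put $M=\lfloor N/2\rfloor$ and
\begin{align*}
\gamma&=\int_\R\omega(x)\,d\nu(x),\\
\eta&=\frac12\int_\R\int_\R\omega(x)\wedge\omega(y)\,\sgn(y-x)
\,d\nu(x)\,d\nu(y),\\
\zeta&=\frac12\int_\R\int_\R\omega(x)\wedge\omega(y)\,
\frac{(y^M-x^M)^2}{y-x}\,d\nu(x)\,d\nu(y).
\end{align*}
The form $\zeta$ is used only when $\beta=L^2+1$, and the quotient in it
is read as a polynomial. Section~\ref{sec:conv} shows that the integrals
exist.

\begin{thm}[Sinclair {\cite[Theorem 2.1]{S}}]\label{thm:main}
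For every complete family of monic polynomials,
\begin{enumerate}
\item $Z_N=\PF(\gamma)$ if $\beta=L^2$ is even;
\item $Z_N=\PF(\eta)$ if $\beta=L^2$ is odd and $N$ is even;
\item $Z_N=\PF(\eta+\gamma\wedge\epsilon')$ if $\beta=L^2$ is odd and $N$
is odd;
\item $Z_N=\PF(\zeta)$ if $\beta=L^2+1$ is even and $N$ is even.
\end{enumerate}
The third hyperpfaffian is taken on $V'$ and the others on $V$.
\end{thm}

Part 1 with $L=2$, and parts 2 and 3 with $L=1$, are de Bruijn's
Pfaffians for $\beta=4$ and $\beta=1$.

\subsection{For Circular Ensembles}

The circular counterpart of $Z_N$ is
\[
C_N=\frac1{N!}\int_{[-\pi,\pi)^N}
\prod_{m<n}|e^{i\theta_n}-e^{i\theta_m}|^\beta\,d\theta_1\cdots d\theta_N .
\]
Let $c(\theta)=e^{-i(\theta/2+\pi/4)}$ and
$d\mu(\theta)=c(\theta)^{\beta(N-1)}d\theta$. For
$-\pi\le\theta\le\psi<\pi$ we have
\[
|e^{i\psi}-e^{i\theta}|=2\sin\frac{\psi-\theta}2
=c(\theta)c(\psi)(e^{i\psi}-e^{i\theta}).
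\]
Hence the measure integrated in $C_N$ equals
$\Delta(e^{i\theta_1},\dots,e^{i\theta_N})^\beta\,d\mu^N(\bs\theta)$ where
$\theta_1\le\cdots\le\theta_N$, and everywhere if $\beta$ is even. The
proof in Section~\ref{sec:proof} therefore applies as it stands, with the
angles as the ordered variables, and gives the following.

\begin{thm}
The four formulas of Theorem~\ref{thm:main} hold for $C_N$ if, in
$\gamma$, $\eta$ and $\zeta$, one substitutes $x=e^{i\theta}$ and
$y=e^{i\psi}$, reads $\sgn(y-x)$ as $\sgn(\psi-\theta)$, and integrates
over $[-\pi,\pi)$ against $\mu$.
\end{thm}

This is \cite[Theorem 2.2]{S}, with the factor $\beta$ in the exponent of
$\mu$ that is omitted in the arXiv version.

\subsection{In Terms of Moments}

When $L$ is odd and $\beta=L^2+1$, define the moments
\[
\gamma_j=\int_\R x^j\omega(x)\,d\nu(x),\qquad 0\le j<N.
\]
We will see in Section~\ref{sec:four} that, for $N$ of either parity,
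\begin{equation}\label{eq:moments}
Z_N\,\epsilon_{\Vol}=\gamma_0\wedge\gamma_1\wedge\cdots\wedge\gamma_{N-1}.
\end{equation}
For $L=1$ and $p_k(x)=x^{k-1}$ this is the Hankel determinant for
$\beta=2$. It also yields a companion to part 4 for odd $N$:
\begin{equation}\label{eq:five}
Z_N=\PF(\zeta+\gamma_{N-1}\wedge\epsilon').
\end{equation}

\section{A Remark on Convergence}\label{sec:conv}

A reader willing to assume that $|\nu|$ has finite moments may skip this
section. Its purpose is to show that the hypothesis $0<Z_N<\infty$
already supplies all the moments we use.

The degree of $\Wr(\mathbf p_{\mf t};x)$ is at most
$\sum_\ell(\mf t(\ell)-\ell)\le L^2(N-1)$. When $\beta=L^2+1$, Wronskians
are further multiplied only by powers $x^j$ with $j\le N-1$. So all our
integrals converge absolutely, and Fubini's theorem applies to them,
provided
\begin{equation}\label{eq:conv}
\int_\R(1+|x|)^{\beta(N-1)}\,d|\nu|(x)<\infty .
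\end{equation}

To prove \eqref{eq:conv} we may take $\nu=|\nu|$. Since $Z_N<\infty$,
Tonelli's theorem shows that for $\nu^N$-almost every $\bs\lambda$ with
distinct coordinates, each of the $N$ functions
$x\mapsto\prod_{m\ne n}|x-\lambda_m|^\beta$ is $\nu$-integrable. Since
$Z_N>0$, at least one such $\bs\lambda$ exists. The sum of its $N$
functions is continuous, nowhere zero, and asymptotic to
$N|x|^{\beta(N-1)}$ at infinity. It is thus bounded below by a positive
multiple of $(1+|x|)^{\beta(N-1)}$, which gives \eqref{eq:conv}.

\section{The Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Every case starts from the classical confluent Vandermonde identity. For
completeness we include its proof by Newton's interpolation basis.

\begin{lemma}\label{lem:vdm}
For all $\bs\lambda\in\C^N$,
\[
\omega(\lambda_1)\wedge\cdots\wedge\omega(\lambda_N)
=\Delta(\bs\lambda)^{L^2}\,\epsilon_{\Vol}.
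\]
\end{lemma}

\begin{proof}
By \eqref{eq:omega}, the left side is
$\det[D^\ell p_k(\lambda_n)]\,\epsilon_{\Vol}$, with rows indexed by $k$
and columns by the pairs $(n,\ell)$ in lexicographic order. Any two
complete families differ by a unitriangular matrix, so they give the same
determinant. We may therefore compute it with the family
\[
p_{(m-1)L+j+1}(x)=(x-\lambda_m)^j\prod_{i<m}(x-\lambda_i)^L,
\qquad 1\le m\le N,\quad 0\le j<L .
\]
The entry in row $(m,j)$ and column $(n,\ell)$ now vanishes if $n<m$, or
if $n=m$ and $\ell<j$. So the matrix is triangular, and for each $m$ its
diagonal contains $L$ copies of $\prod_{i<m}(\lambda_m-\lambda_i)^L$.
\end{proof}

\subsection{Case: $\beta=L^2$ even}

Here $|\Delta|^\beta=\Delta^{L^2}$. Integrating Lemma~\ref{lem:vdm} and
applying \eqref{eq:fubini} gives
$N!\,Z_N\,\epsilon_{\Vol}=\gamma^{\wedge N}$, which is part 1.

\subsection{Case: $\beta=L^2$ odd, $N$ even}

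We have $\Delta\ge0$ when the variables are in increasing order. So by
\eqref{eq:order} and Lemma~\ref{lem:vdm}, for $N$ of either parity,
\begin{equation}\label{eq:sector}
Z_N\,\epsilon_{\Vol}
=\int_{\lambda_1\le\lambda_2<\lambda_3\le\lambda_4<\cdots}
\omega(\lambda_1)\wedge\cdots\wedge\omega(\lambda_N)\,d\nu^N(\bs\lambda).
\end{equation}
Let $N=2M$, write $y_m=\lambda_{2m}$ and $y_0=-\infty$, and put
\[
F(y)=\int_{(-\infty,y]}\omega\,d\nu .
\]
With $y_1<\cdots<y_M$ held fixed, the variables $\lambda_{2m-1}$ range
independently over the intervals $(y_{m-1},y_m]$. Integrating them out
leaves
\[
F(y_1)\wedge\omega(y_1)\wedge\big(F(y_2)-F(y_1)\big)\wedge\omega(y_2)
\wedge\cdots\wedge\big(F(y_M)-F(y_{M-1})\big)\wedge\omega(y_M).
\]
Since $F(y)$ has odd degree $L$, a product in which it occurs twice is
zero. We may therefore delete the subtracted terms, one at a time from
left to right. With $\alpha(y)=F(y)\wedge\omega(y)$, this gives
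\begin{equation}\label{eq:power}
Z_N\,\epsilon_{\Vol}
=\int_{y_1<\cdots<y_M}\alpha(y_1)\wedge\cdots\wedge\alpha(y_M)
\,d\nu^M(\mathbf y)
=\frac1{M!}\bigg(\int_\R\alpha\,d\nu\bigg)^{\wedge M}.
\end{equation}
The second equality is \eqref{eq:order} followed by \eqref{eq:fubini}:
the integrand is symmetric because $\alpha$ has even degree, and it
vanishes at ties because $\omega(y)\wedge\omega(y)=0$.

Finally, $\omega(x)\wedge\omega(y)$ changes sign when $x$ and $y$ are
exchanged, so
\[
\int_\R\alpha\,d\nu
=\int_{x\le y}\omega(x)\wedge\omega(y)\,d\nu(x)\,d\nu(y)=\eta .
\]
This proves part 2.

\subsection{Case: $\beta=L^2$ odd, $N$ odd}

If $N=2M+1$, then \eqref{eq:sector} has one more variable, which ranges
over $(y_M,\infty)$ and contributes a last factor $\gamma-F(y_M)$. The
term $F(y_M)$ is deleted as before (it is zero if $M=0$), and we get
\[
Z_N\,\epsilon_{\Vol}=\frac{\eta^{\wedge M}}{M!}\wedge\gamma .
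\]
The forms $\eta$ and $\gamma\wedge\epsilon'$ commute, the latter has
square zero, and $\eta^{\wedge(M+1)}=0$ because its degree exceeds
$\dim V$. Hence
\begin{equation}\label{eq:border}
\frac{(\eta+\gamma\wedge\epsilon')^{\wedge(M+1)}}{(M+1)!}
=\frac{\eta^{\wedge M}}{M!}\wedge\gamma\wedge\epsilon'
=Z_N\,\epsilon_{\Vol}\wedge\epsilon',
\end{equation}
which is part 3.

\subsection{Case: $\beta=L^2+1$ even}\label{sec:four}

Now $L$ is odd, so the moments $\gamma_j$ anticommute, and
$|\Delta|^\beta=\Delta\cdot\Delta^{L^2}$. Multiply Lemma~\ref{lem:vdm} by
the ordinary Vandermonde determinant
$\Delta(\bs\lambda)=\sum_{\sigma\in S_N}\sgn\sigma\prod_n
\lambda_n^{\sigma(n)-1}$ and integrate. By \eqref{eq:fubini},
\[
N!\,Z_N\,\epsilon_{\Vol}
=\sum_{\sigma\in S_N}\sgn\sigma\;
\gamma_{\sigma(1)-1}\wedge\cdots\wedge\gamma_{\sigma(N)-1}
=N!\;\gamma_0\wedge\cdots\wedge\gamma_{N-1},
\]
which is \eqref{eq:moments}. On the other hand, summing a geometric
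series gives
\[
\frac{(y^M-x^M)^2}{y-x}
=\sum_{j=0}^{M-1}\big(x^jy^{2M-1-j}-x^{2M-1-j}y^j\big),
\]
so that $\zeta=\sum_{j=0}^{M-1}\gamma_j\wedge\gamma_{2M-1-j}$. These $M$
summands commute and have square zero. Therefore
\begin{align*}
\frac{\zeta^{\wedge M}}{M!}
&=(\gamma_0\wedge\gamma_{2M-1})\wedge(\gamma_1\wedge\gamma_{2M-2})
\wedge\cdots\wedge(\gamma_{M-1}\wedge\gamma_M)\\
&=\gamma_0\wedge\gamma_1\wedge\cdots\wedge\gamma_{2M-1},
\end{align*}
because each pair has even degree and can be moved between the two
factors of the preceding pair with no change of sign. For $N=2M$,
comparison with \eqref{eq:moments} gives part 4 and completes the proof
of Theorem~\ref{thm:main}.

For $N=2M+1$ the same comparison gives
$Z_N\,\epsilon_{\Vol}=\zeta^{\wedge M}\wedge\gamma_{N-1}/M!$. Then
\eqref{eq:border}, with $\zeta$ and $\gamma_{N-1}$ in place of $\eta$ and
$\gamma$, proves \eqref{eq:five}. \qed

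\begin{thebibliography}{99}

\bibitem{A}
C.~Andr\'eief, Note sur une relation entre les int\'egrales d\'efinies
des produits des fonctions, \emph{M\'em. Soc. Sci. Phys. Nat. Bordeaux}
(3) \textbf{2} (1886), 1--14.

\bibitem{dB}
N.~G.~de Bruijn, On some multiple integrals involving determinants,
\emph{J. Indian Math. Soc.} \textbf{19} (1955), 133--151.

\bibitem{EF}
R.~Ehrenborg and N.~B.~Fox, A sign-reversing involution for an extension
of Torelli's Pfaffian identity, arXiv:1408.6405.

\bibitem{IOTZ}
M.~Ishikawa, S.~Okada, H.~Tagawa and J.~Zeng, Generalizations of Cauchy's
determinant and Schur's Pfaffian, \emph{Adv. in Appl. Math.} \textbf{36}
(2006), 251--287.

\bibitem{KR}
R.~Khasseh and M.~A.~Rajabpour, Fugacity-resolved stabilizer entropy in
critical quantum chains: discrete Selberg sums and exactly solvable
R\'enyi indices, arXiv:2608.06995.

\bibitem{LT}
J.-G.~Luque and J.-Y.~Thibon, Pfaffian and hafnian identities in shuffle
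algebras, \emph{Adv. in Appl. Math.} \textbf{29} (2002), 620--646.

\bibitem{M}
M.~L.~Mehta, \emph{Random Matrices}, 3rd ed., Elsevier/Academic Press,
Amsterdam, 2004.

\bibitem{S}
C.~D.~Sinclair, Ensemble averages when $\beta$ is a square integer,
\emph{Monatsh. Math.} \textbf{166} (2012), 121--144. Theorem numbers
refer to arXiv:1008.4362.

\bibitem{SW}
C.~D.~Sinclair and J.~M.~Wells, Hyperpfaffian correlations for
beta-ensembles: beta an even square integer, arXiv:2509.05487.

\bibitem{W}
J.~M.~Wells, \emph{On the Solvability of Beta-Ensembles when Beta is a
Square Integer}, Ph.D. thesis, University of Oregon, 2019.

\bibitem{WW}
E.~D.~Wolff and J.~M.~Wells, The partition function of log-gases with
multiple odd charges, arXiv:2105.14378.

\end{thebibliography}

\end{document}
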